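\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\step}[1]{\medskip\noindent\texttt{Step #1.}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Axisymmetric flows with swirl above dimension three]{A logarithmic blow-up rate for the axisymmetric Navier--Stokes equations with swirl above dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the axisymmetric Navier--Stokes equations with swirl in any real dimension $n>3$, as formulated by Hou. We prove that at a singular time $T$ the meridional velocity $b$ satisfies
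$\limsup_{t\to T}\,((T-t)/|\log(T-t)|)^{1/2}\|b(t)\|_\infty\geq \sqrt{n-3}/20$.
Thus Type~I blow-up is excluded with a logarithm to spare. The proof also covers Hou's rescaled model with two constant viscosities, and rules out, on the half-plane, the nearly self-similar blow-up law that has been proposed for it on numerical grounds.
\end{abstract}

\maketitle

\section{Introduction}

Consider the incompressible Navier--Stokes equations
\begin{equation}\label{NSE}
\p_tu-\Delta u+(u\cdot\na)u+\na p=0,\qquad \operatorname{div}u=0
\end{equation}
in $\R^n=\mathbb C^d\times\R$, where $n=2d+1$. Write points as $(x',z)$ and set $r=|x'|$, $e_r=x'/r$, $e_\theta=ix'/r$. A field that is invariant under the unitary group $U(d)$ has the form $u_re_r+u_\theta e_\theta+u_ze_z$, with coefficients depending on $x=(r,z)\in H\coloneqq(0,\infty)\times\R$. For $d=1$ these are the usual axisymmetric fields with swirl. Let
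\[
b\coloneqq(u_r,u_z),\qquad \cA\coloneqq\p_r^2+\frac{n-2}{r}\p_r-\frac{n-2}{r^2}+\p_z^2 .
\]
Hou \cite{hou} showed that for such fields \eqref{NSE} reduces to
\begin{align}
\p_tu_\theta+b\cdot\na u_\theta+\frac{u_r}{r}u_\theta&=\nu\cA u_\theta,\label{swirl}\\
\p_t\omega+b\cdot\na\omega-\sigma\frac{u_r}{r}\omega&=\cA\omega+\frac{\p_z(u_\theta^2)}{r},\label{vort}\\
-\cA\psi=\omega,\qquad u_r=-\p_z\psi,\qquad u_z&=\p_r\psi+\frac{m-2}{r}\psi,\label{stream}
\end{align}
with $\nu=1$, $m=n$ and $\sigma=n-2$. He proposed to study this system for real $n$, together with a variant. We treat both:
\begin{itemize}
\item[(NS)] the \emph{generalized Navier--Stokes equations}, $m=n$ and $\sigma=n-2$;
\item[(R)] the \emph{rescaled model}, $m>1$ and $\sigma=1$.
\end{itemize}
In both cases we allow any ratio $\nu>0$ of the two viscosities. The computations in \cite{hou} indicate a nearly self-similar singularity of (R) with $n\approx4.73$, at the parabolic rate up to a logarithmic correction.

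When $n=m=3$, singularities near the parabolic rate are well understood. Flows without swirl are regular \cite{lad,uy}. With swirl, the Type~I rate $\|u(t)\|_\infty\leq C(T-t)^{-1/2}$ was excluded by Chen, Strain, Tsai and Yau \cite{csty} and by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{knss}. Zhang \cite{zhang} recently showed that $u_r\geq-C(T-t)^{-1/2}$ suffices. Critical bounds can be relaxed by a power of a \emph{double} logarithm, see Pan \cite{pan}, Seregin \cite{seregin}, Chen, Tsai and Zhang \cite{ctz}, and O\.za\'nski and Palasek \cite{op}. For $n>3$ we are not aware of a proof that even Type~I blow-up is impossible.

\subsection{The swirl and the vorticity above dimension three}

The three-dimensional proofs have two parts. One first shows that $\Gamma\coloneqq ru_\theta$ decays near the axis. One then uses that $\omega/r$ is transported and diffused, up to a source involving $\Gamma$. The criteria in terms of the size of $\Gamma$, from \cite{cfz} to the recent \cite{llz}, rest on this second fact.

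For (NS) with $n>3$ the second part breaks down. The transported quantity is now $\Omega=\omega/r^{n-2}$, which is unbounded at the axis (see \cite{mt} for the inviscid case). Moreover, viscosity adds to its equation the amplifying term $2(n-2)(n-3)r^{-2}\Omega$.

The first part, however, improves. We have
\begin{equation}\label{gamma}
\p_t\Gamma+b\cdot\na\Gamma=\nu\Big(\p_r^2+\frac{n-4}{r}\p_r+\p_z^2\Big)\Gamma-\frac{2\nu(n-3)}{r^2}\Gamma .
\end{equation}
For $n=3$ the swirl is destroyed only on the axis, and a strong inflow shields it very efficiently. For $n>3$ it is damped everywhere. Set $\tau\coloneqq T-t$. If the inflow speed is at most $a/\sqrt\tau$, then fluid that reaches the axis at time $T$ is within distance $2a\sqrt\tau$ of it at time $t$. It is therefore damped at a rate of order $(n-3)/(a^2\tau)$, which fails to be integrable even when $a^2\sim|\log\tau|$. The purpose of this paper is to turn this observation into a regularity theorem without using any estimate on $\Omega$.

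\subsection{The main regularity theorem}

By a \emph{classical solution} on $[0,T)$ we mean a solution of \eqref{swirl}--\eqref{stream} such that $u_\theta,\omega,\psi$ are smooth on $\R^2\times[0,T)$ and odd in $r$, and $u_\theta,\omega,b$ are bounded on $H\times[0,T']$ for each $T'<T$. No decay is required, so solutions periodic in $z$ are included. We call the solution \emph{regular at $T$} if
\[
\sup_{T/2<t<T}\big(\|\omega(t)\|_\infty+\|u_\theta(t)\|_\infty+\|u_\theta(t)/r\|_\infty\big)<\infty .
\]

\begin{thm}[Main result]\label{main}
Let $n>3$ be real. A classical solution of \textup{(NS)} or \textup{(R)} on $[0,T)$ is regular at $T$ provided that
\[
\limsup_{t\to T}\Big(\frac{T-t}{|\log(T-t)|}\Big)^{1/2}\|b(t)\|_\infty<\frac{\sqrt{\nu(n-3)}}{20}.
\]
In the case \textup{(NS)}, if also $\sup_t\int_H|b|^2r^{n-2}\,dr\,dz<\infty$, then $b$ is bounded on $H\times[0,T)$.
\end{thm}

In fact only the inflow has to obey this bound. The slower the inflow, the faster the rest of $b$ may grow.

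\begin{thm}\label{general}
Let $n>3$. Let $a\in C^1((0,\tau_0])$ satisfy $a\geq\sqrt{\nu(n-3)}$ and $\tau a'(\tau)/a(\tau)\to0$ as $\tau\to0$, and suppose that
\begin{equation}\label{Lambda}
\Lambda(\tau)\coloneqq\exp\Big(\frac{\nu(n-3)}{384}\int_\tau^{\tau_0}\frac{ds}{s\,a(s)^2}\Big)
\qquad\text{satisfies}\qquad\int_0^{\tau_0}\frac{d\tau}{\tau\Lambda(\tau)}<\infty .
\end{equation}
If a classical solution of \textup{(NS)} or \textup{(R)} obeys, for some $M>0$,
\begin{equation}\label{hyp}
u_r\geq-\frac{a(\tau)}{\sqrt\tau},\qquad |b|\leq\frac{M\Lambda(\tau)}{\sqrt\tau}\qquad\text{for }\tau=T-t\leq\tau_0,
\end{equation}
then the conclusions of Theorem~\ref{main} hold.
\end{thm}

Theorem~\ref{main} is the case $a^2=\nu(n-3)|\log\tau|/400$ with $\tau_0\leq e^{-400}$, for which $\Lambda$ is a constant multiple of $|\log\tau|^{25/24}$. For constant $a$, the theorem allows $|b|\leq M\tau^{-1/2-\epsilon}$ with $\epsilon=\nu(n-3)/(384a^2)$.

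The proof starts from an explicit barrier for \eqref{gamma}, which makes the source in \eqref{vort} subcritical. Zhang \cite{zhang} also uses barriers depending only on $(r,t)$ under a one-sided bound on $u_r$. Ours exploits the damping term. For (R), a second barrier then controls $\omega$.

For (NS) we use the circulation $\int|\omega|\,dr\,dz$. Its monotonicity for three-dimensional flows without swirl was exploited by Gallay and \v Sver\'ak \cite{gs}, and it is insensitive to the dimension. We estimate it uniformly locally, which removes the need for decay in $z$, as in the $L^2$ estimates of \cite{op}. We do this on balls much larger than the parabolic scale. As a result, rescaling around a large value of $\omega$, in the manner of \cite{knss} but in a moving frame, gives an ancient solution of finite circulation, even though \eqref{hyp} is supercritical. A Liouville theorem shows that no such solution exists.

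\subsection{Blow-up rates in odd dimensions}

For \eqref{NSE} we gain a logarithm over each of Leray's lower bounds.

\begin{cor}\label{Lp}
Let $n=2d+1\geq5$, and let $u$ be a $U(d)$-invariant solution of \eqref{NSE}, continuous in time with values in every $H^s(\R^n)$, with maximal existence time $T<\infty$. Then for each $p\in(n,\infty]$,
\[
\limsup_{t\to T}\Big(\frac{T-t}{|\log(T-t)|}\Big)^{\frac12(1-\frac np)}\|u(t)\|_{L^p(\R^n)}\geq c_{n,p}>0 .
\]
\end{cor}

\begin{proof}
The energy is bounded and $u$ is not, so the case $p=\infty$ follows from Theorem~\ref{main}. For $p<\infty$, the local theory \cite{giga} shows that if $\|u(t')\|_{L^p}\leq N^{1-n/p}$ for all $t'\leq t$, and $N^2t\geq1$, then $\|u(t)\|_\infty\leq C_{n,p}N$. If the corollary failed with a small $c_{n,p}$, we could apply this near $T$ with $N$ a small multiple of $(|\log\tau|/\tau)^{1/2}$. This would contradict the case $p=\infty$.
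\end{proof}

We stress what is not proved here. Our constants degenerate as $n\to3$, and we obtain nothing new in three dimensions. Unconditional regularity for $n>3$ remains open, and we do not know whether the power of the logarithm is optimal.

\subsection{Nearly self-similar solutions}

The singularity of (R) proposed in \cite[Section~1.4]{hou} has the form
\begin{equation}\label{ansatz}
\frac\psi r=\frac{\lambda(t)}{\sqrt\tau}\,\Psi\Big(t,\frac{x}{\lambda(t)\sqrt\tau}\Big),\qquad
\frac{u_\theta}r=\frac1\tau\,V\Big(t,\frac{x}{\lambda(t)\sqrt\tau}\Big),
\end{equation}
where $\lambda=(1+\epsilon|\log\tau|)^{-1/2}$ and $V(t,\cdot)$ is normalized to take the value $1$. Let $\xi$ be the radial profile variable and $N(t)\coloneqq\sup(|\Psi|+\xi|\na\Psi|)$.

\begin{cor}\label{cor_ss}
Let $n>3$. If a classical solution of \textup{(NS)} or \textup{(R)} has the form \eqref{ansatz} with $\lambda N=o(|\log\tau|^{1/2})$, then $\|V(t)\|_\infty=O(\tau)$.
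\end{cor}

\begin{proof}
By \eqref{stream} we have $|b|\leq C\lambda N\tau^{-1/2}$, so $u_\theta/r$ is bounded by Theorem~\ref{main}.
\end{proof}

Thus, on the half-plane, the proposed law cannot persist up to time $T$ if $N$ stays bounded, or even if $N=o(|\log\tau|)$. In \cite{hou} the parameters of (R) vary in time, which is allowed by Remark~\ref{variable} below. The corollary is asymptotic and does not contradict large growth over a finite range of scales. It also does not apply to the other scenario of \cite{hou}, in which the viscosity depends on the solution and tends to zero.

\subsection{Organization of the paper}

Section~\ref{sec_prelim} collects linear estimates and a Biot--Savart decomposition valid in real dimension. Section~\ref{sec_swirl} proves the decay of the swirl, and Section~\ref{sec_circ} the circulation bound. The Liouville theorem is proved in Section~\ref{sec_liouville}, and Theorem~\ref{general} in Section~\ref{sec_proof}.

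\section{Preliminaries}\label{sec_prelim}

We set $k\coloneqq n-2$. From now on $\na$, $\Delta$, balls, integrals and $L^p$ norms refer to the flat $(r,z)$-plane with measure $dx=dr\,dz$. In particular $\cA f=\Delta f+k\p_r(f/r)$. Both \eqref{swirl} and \eqref{vort} have the form
\begin{equation}\label{linear}
\cL f\coloneqq\p_tf+b\cdot\na f+\gamma\frac{u_r}rf-\mu\cA f=S,
\end{equation}
with $(\gamma,\mu)=(1,\nu)$ and $(\gamma,\mu)=(-\sigma,1)$ respectively. A \emph{strong solution} of \eqref{linear} is one that lies locally in $W^{2,1}_p$ for all $p<\infty$, and is continuous up to the axis $\{r=0\}$ and zero there.

\subsection{Linear estimates}

\begin{lem}[Comparison]\label{comparison}
Let $b$ be bounded and let $f$ be a bounded smooth solution of \eqref{linear} on $\overline H\times[t_0,t_1]$ that vanishes on the axis. Let $\Phi\geq0$ be $C^{2,1}$ in $H\times[t_0,t_1]$. If $|f|\leq\Phi$ at time $t_0$, and $\cL\Phi\geq|S|$ wherever $|f|>\Phi$, then $|f|\leq\Phi$.
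\end{lem}

\begin{proof}
The zeroth order coefficient $\mu k/r^2+\gamma u_r/r$ is bounded below by a constant $-c_0$. Hence $h=e^{c_1t}(1+|x|^2)$ satisfies $\cL h>0$ for large $c_1$. The function $w=\pm f-\Phi-\epsilon h$ is negative at time $t_0$, near the axis and near infinity. If it were positive somewhere, $e^{-c_0t}w$ would have a positive maximum, at which $\cL w\geq0$. But $\cL w\leq-\epsilon\cL h<0$ there. Now let $\epsilon\to0$.
\end{proof}

\begin{lem}[Local regularity]\label{local}
Let $x_0\in\overline H$, and let $f$ be a strong solution of \eqref{linear} in $(B(x_0,2)\cap H)\times(-1,0]$ with $|f|,|S|\leq1$ and $|b|\leq B$. Then in $(B(x_0,1)\cap H)\times[-\frac12,0]$,
\[
|f|\leq Cr,\qquad|\na f|\leq C,\qquad|f(x,t)-f(x,t')|\leq C|t-t'|^{1/2},
\]
where $C=C(B,k,\gamma,\mu)$.
\end{lem}

\begin{proof}
Since $\cA r=0$ and $\cA r^{3/2}=(\frac34+\frac k2)r^{-1/2}$, there is $\delta\in(0,\frac14)$ such that
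\[
\cL(r-r^{3/2})\geq\tfrac\mu2r^{-1/2},\qquad \mu k/r^2+\gamma u_r/r\geq0\qquad\text{for }r\leq\delta .
\]
Take $(r_*,z_*)\in B(x_0,\frac32)$ with $r_*<\delta$, and $t_*\in[-\frac34,0]$. In the box $r<\delta$, $|z-z_*|<\frac14$, $0\leq t_*-t<\frac1{16}$, consider
\[
\Phi=C(r-r^{3/2})+16\big((z-z_*)^2+t_*-t\big).
\]
For large $C$ we have $\cL\Phi\geq1$ in the box and $\Phi\geq|f|$ on its parabolic boundary. The maximum principle gives $|f(r_*,z_*,t_*)|\leq Cr_*$. For $r_*\geq\delta$ this bound is trivial.

Next rescale a parabolic cylinder of radius $\rho=\min(r,1)/4$ to unit size. The function $f/\rho$, its source and all coefficients are then bounded. The interior $W^{2,1}_p$ estimate and the parabolic Sobolev embedding \cite[Chapters II and IV]{lsu} give the gradient bound, and the last bound for $|t-t'|\leq\rho^2$. For $|t-t'|>\rho^2$ the last bound follows from $|f|\leq C\rho$.
\end{proof}

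By scaling, if $|b|\leq B/\rho$ on $H\times(t-\rho^2,t]$, then
\begin{equation}\label{scaled}
\|f(t)/r\|_\infty+\|\na f(t)\|_\infty\leq C\rho^{-1}\big(\sup|f|+\rho^2\sup|S|\big),
\end{equation}
with suprema over the same set. We apply this to a classical solution, first to $u_\theta$ and then to $\omega$. It shows that $u_\theta/r$, $\na u_\theta$, $\p_z(u_\theta^2)/r$ and $\omega/r$ are bounded on compact subintervals of $(0,T)$. Lemma~\ref{local} also shows that $\|\omega(t)\|_\infty$ is continuous on $(0,T)$.

\subsection{Kato's inequality}

In the case (NS) we have $\na\cdot b=-ku_r/r$, which puts the vorticity equation in divergence form.

\begin{lem}\label{kato}
Let $b,S$ be bounded and $\na\cdot b=-ku_r/r$. Let $\omega$ be a strong solution of \eqref{linear} on $[t_1,t_2]$ with $(\gamma,\mu)=(-k,1)$ and $|\omega|\leq C\min(1,r)$. Let $\varphi\geq0$ be bounded together with $\p_t\varphi,\na\varphi,\na^2\varphi$, and suppose that
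\begin{equation}\label{adjoint}
\p_t\varphi+b\cdot\na\varphi+\Delta\varphi-\frac kr\p_r\varphi\leq0 .
\end{equation}
Assume either that $\varphi$ and $\na\varphi$ decay exponentially in $x$, or that $S=0$ and $\omega\in L^\infty_tL^1_x$. Then
\[
\int|\omega|\varphi\,dx\,\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int|S|\varphi\,dx\,dt .
\]
\end{lem}

\begin{proof}
By Kato's inequality, $f=|\omega|$ satisfies
\[
\p_tf+\na\cdot(bf)\leq\Delta f+k\p_r(f/r)+|S|
\]
in the sense of distributions in $H\times(t_1,t_2)$. We test with $\varphi\,\zeta(r)\,\chi_0(|x|/\rho)$, where $\zeta=\min((r-\delta)_+/\epsilon,1)$ and $\chi_0$ is a smooth cutoff equal to $1$ near $0$.

The term $-k\zeta'/r$ and the concave corner of $\zeta$ have a favorable sign. Since $f\leq Cr$, the convex corner contributes $O(\delta/\epsilon)$ and the other terms containing $\zeta'$ contribute $O(\epsilon+\delta)$. We let $\delta\to0$ and then $\epsilon\to0$. The terms in which $\chi_0$ is differentiated are bounded by $C\rho^{-1}\iint f(\varphi+|\na\varphi|)$, and vanish as $\rho\to\infty$.
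\end{proof}

\subsection{The Biot--Savart law in real dimension}

\begin{lem}\label{BS}
Let $v=(v_r,v_z)$ be smooth and bounded on $\overline H$, with $\na\cdot(r^kv)=0$ and with $\omega=\p_zv_r-\p_rv_z$ bounded. For each $L>0$ there is a linear decomposition $v=v^L+w^L$ such that
\begin{gather}
|\na v^L|+|v^L_r|/r\leq C\|v\|_\infty/L,\qquad |v^L|\leq CL^{-n/2}\|r^{k/2}v\|_2,\label{BSa}\\
|w^L(x)|\leq C\int e^{-|x-y|/L}\frac{|\omega(y)|}{|x-y|}\,dy .\label{BSb}
\end{gather}
If $|\omega|\leq W\min(1,r/\ell)$ with $\ell\leq L$, then also
\begin{equation}\label{BSc}
|w^L_r|\leq CWr\log(eL/\ell).
\end{equation}
\end{lem}

\begin{proof}
Let $\beta=(k-1)/2$ and
\[
p_s(r,r')=\frac{r^{-\beta}(r')^{\beta+1}}{2s}e^{-(r^2+r'^2)/4s}I_\beta\Big(\frac{rr'}{2s}\Big),
\]
and define $q_s$ by the same formula with $I_{\beta+1}$ in place of $I_\beta$. These are the heat kernels, with respect to $dr'$, of $\p_r^2+\frac kr\p_r$ and $\p_r^2+\frac kr\p_r-\frac k{r^2}$. Let $P_s,Q_s$ be the operators on $H$ obtained by multiplying them by the Gaussian kernel in $z$. The recurrence relations for $I_\beta$ give
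\begin{equation}\label{intertwine}
\p_rp_s=\frac{r'q_s-rp_s}{2s}=-\p_{r'}q_s,\qquad
\Big(\p_r+\frac kr\Big)q_s=\frac{r'p_s-rq_s}{2s}=-r'^k\p_{r'}(r'^{-k}p_s).
\end{equation}
The expansions of $I_\beta$ at $0$ and $\infty$ (see \cite{watson}) give
\[
p_1\leq\frac{Cr'^k}{(1+rr')^{k/2}}e^{-(r-r')^2/4},\qquad q_1\leq\frac{Crr'}{1+rr'}p_1,\qquad|p_1-q_1|\leq\frac{C}{1+rr'}p_1 .
\]
Since $(r^2+r'^2)/(1+rr')\leq2+(r-r')^2$, it follows from these bounds and \eqref{intertwine} that
\begin{equation}\label{kernel}
p_1+q_1+q_1/r+|\p_rp_1|+|\p_rq_1|\leq Ce^{-(r-r')^2/8}.
\end{equation}

Set $v^L=(Q_{L^2}v_r,P_{L^2}v_z)$. The first bound in \eqref{BSa} follows from \eqref{kernel} by scaling. The second follows from the Cauchy--Schwarz inequality and $p_1,q_1\leq Cr'^k$.

By \eqref{intertwine} and integration by parts, the field $(Q_sv_r,P_sv_z)$ satisfies the same divergence condition as $v$ and has curl $Q_s\omega$. Its $s$-derivative is therefore $(\p_zQ_s\omega,-(\p_r+k/r)Q_s\omega)$, and so
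\[
w^L=\int_0^{L^2}\Big(-\p_zQ_s\omega,\ \big(\p_r+\tfrac kr\big)Q_s\omega\Big)\,ds .
\]
By \eqref{kernel} the integrand is at most $Cs^{-3/2}\int e^{-|x-y|^2/8s}|\omega(y)|\,dy$, which gives \eqref{BSb}.

In the first component we gain a further factor $\min(1,r/\sqrt s)$. The bound $|\omega|\leq W$ thus gives $|\p_zQ_s\omega|\leq CWr/s$. The bound $|\omega(y)|\leq W(r+|x-y|)/\ell$ gives $|\p_zQ_s\omega|\leq CWr/(\ell\sqrt s)$. We use the former for $s>\ell^2$ and the latter for $s<\ell^2$ to obtain \eqref{BSc}.
\end{proof}

For a classical solution we apply the lemma to $v=(-\p_z\psi,\p_r\psi+k\psi/r)$, whose curl is $\omega$. For (NS) this is $b$. For (R) it equals $b+(0,(n-m)\psi/r)$, and $r^{m-2}\psi=\int_0^rs^{m-2}u_z\,ds$ shows that $|\psi/r|\leq\|b\|_\infty/(m-1)$. In both cases
\begin{equation}\label{vb}
v_r=u_r,\qquad\|v\|_\infty\leq C\|b\|_\infty .
\end{equation}

\section{Decay of the swirl}\label{sec_swirl}

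In this section, and in Sections~\ref{sec_circ} and \ref{sec_proof}, we fix a solution as in Theorem~\ref{general}. Constants may depend on it, but not on $x$ or $t$. Decreasing $\tau_0$ only multiplies $\Lambda$ by a constant, so we may assume that $t_0\coloneqq T-\tau_0>0$ and $|\tau a'|\leq a/24$. A dot denotes $d/dt$. We have $\Lambda\geq1$ and $0\leq\dot\Lambda/\Lambda\leq1/(384\tau)$. In particular $\Lambda^j\tau^{-1/2}$ increases with $t$ for each $j\geq-8$.

We use two length scales and a vorticity scale,
\[
\ell\coloneqq\frac{\sqrt\tau}{\Lambda},\qquad L\coloneqq4(M+k+1)\sqrt\tau\,\Lambda^3,\qquad G\coloneqq\frac1{\tau\Lambda^2}.
\]
The lengths decrease in time, $G\to\infty$ as $t\to T$, and
\begin{equation}\label{scales}
\|b\|_\infty\leq\frac M\ell,\qquad-\dot L\geq\frac L{4\tau}\geq\|b\|_\infty+\frac{k+1}L,\qquad\dot G\geq\frac G{2\tau}.
\end{equation}
From now on $S\coloneqq\p_z(u_\theta^2)/r$.

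\begin{prop}\label{prop_swirl}
For $t\in[t_0,T)$ we have $\|S(t)\|_\infty\leq C\Lambda^{-8}\tau^{-2}$. Equivalently, $\|S(t)\|_\infty\leq CG/L^2$.
\end{prop}

\begin{proof}
\step{1} We show that $|u_\theta|\leq C\Lambda^{-6}(r^{-1}+\tau^{-1/2})$.

\medskip
Let $\kappa=\nu(n-3)/64$, $E=\Lambda^{-6}$ and $F=\kappa E/(a^3\sqrt\tau)$. Then
\[
\frac{\dot E}E=-\frac{\kappa}{a^2\tau},\qquad
\frac{\dot F}F\geq\frac1\tau\Big(\frac12-\frac1{64}-\frac18\Big)\geq\frac1{4\tau}.
\]
Take $\Phi=E/r+F$ and let $\cL$ be the operator of \eqref{swirl}. Applying the operator in \eqref{gamma} to $r\Phi=E+Fr$, we find
\[
r\cL\Phi=\dot E+\dot Fr+u_rF+\frac{\nu(n-2)F}r+\frac{128\kappa E}{r^2}.
\]
With $y=r/(a\sqrt\tau)$, the first bound in \eqref{hyp} gives
\[
r\cL\Phi\geq\frac{\kappa E}{a^2\tau}\Big(-2+\frac y4+\frac{128}{y^2}\Big)\geq0,
\]
as one sees by considering $y\geq8$ and $y\leq8$. Since $u_\theta(t_0)$ is bounded, Lemma~\ref{comparison} yields $|u_\theta|\leq C\Phi$. The claim follows because $a$ is bounded below.

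\step{2} We show that $\|u_\theta\|_\infty\leq C\Lambda^{-5}\tau^{-1/2}$.

\medskip
Let $\Phi=C_1\Lambda^{-5}\tau^{-1/2}=C_1\Lambda^{-6}/\ell$, which increases in time. For large $C_1$, Step~1 shows that $|u_\theta|\leq\Phi$ where $r\geq\nu k\ell/M$. Where $r<\nu k\ell/M$, the zeroth order coefficient $\nu k/r^2+u_r/r$ is nonnegative, and so $\cL\Phi\geq0$. Lemma~\ref{comparison} applies.

\step{3} We prove the claim.

\medskip
We may assume that $\tau\leq\tau_0/2$, so that $t-\ell^2\geq t_0$. By Step~2 and \eqref{scaled} with $\rho=\ell$, both $u_\theta/r$ and $\na u_\theta$ are bounded by $C\Lambda^{-4}\tau^{-1}$. It remains to note that $S=2(u_\theta/r)\p_zu_\theta$.
\end{proof}

\section{A uniformly local bound on the circulation}\label{sec_circ}

\begin{prop}\label{prop_circ}
In the case \textup{(NS)} there is a constant $\cC$ such that
\[
\int e^{-|x-x_0|/L(t)}|\omega(x,t)|\,dx\leq\cC\qquad\text{for all }x_0\in\overline H,\ t\in[t_0,T).
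\]
\end{prop}

\begin{proof}
Let $\chi(y)=1$ for $y\leq1$ and $\chi(y)=ye^{1-y}$ for $y\geq1$. Then $\chi\in C^{1,1}$, $\chi\geq e^{-y}$, $\chi'\leq0$ and $\chi''\leq|\chi'|$. Put $\varphi=\chi(y)$, where $y=|x-x_0|/L(t)$ and $x_0=(r_0,z_0)$. The derivatives of $\varphi$ vanish for $y<1$. For $y>1$,
\[
\p_t\varphi\leq\frac{|\chi'|}{L}\dot L,\qquad
|\na\varphi|=\frac{|\chi'|}L,\qquad
\Delta\varphi\leq\frac{|\chi'|}{L^2},\qquad
-\frac kr\p_r\varphi=\frac{k|\chi'|}{L^2y}\,\frac{r-r_0}r\leq\frac{k|\chi'|}{L^2}.
\]
Thus \eqref{scales} implies \eqref{adjoint}. Since $\int\varphi\leq CL^2$, Lemma~\ref{kato} and Proposition~\ref{prop_swirl} give
\[
\int|\omega(t)|\varphi(t)\leq CL(t_0)^2\|\omega(t_0)\|_\infty+C\int_{t_0}^TG\,dt .
\]
The last integral is finite by \eqref{Lambda}.
\end{proof}

\section{A Liouville theorem}\label{sec_liouville}

The rescaling in Section~\ref{sec_proof} produces a solution on the half-plane or on the plane, depending on the distance to the axis. In the plane we set $k=0$ and omit the conditions on the axis.

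\begin{prop}\label{liouville}
Let $D=H$ and $k>0$, or $D=\R^2$ and $k=0$. Let $\omega$ be a bounded strong solution of
\[
\p_t\omega+b\cdot\na\omega-k\frac{u_r}r\omega=\Delta\omega+k\p_r\Big(\frac\omega r\Big)\qquad\text{in }D\times(-\infty,0],
\]
where $b=(u_r,u_z)$ is measurable and $\na\cdot b=-ku_r/r$. Suppose that, for some constants $\cC$ and $B$,
\begin{equation}\label{liou_hyp}
\|\omega(t)\|_1\leq\cC\quad\text{for all }t,\qquad\|b(t)\|_\infty\leq B\|\omega(t)\|_\infty^{1/2}\quad\text{for a.e. }t .
\end{equation}
Then $\omega=0$.
\end{prop}

\begin{proof}
The equation, the $L^1$ norm and \eqref{liou_hyp} are invariant under $\omega\mapsto\lambda^2\omega(\lambda x,\lambda^2t)$, $b\mapsto\lambda b(\lambda x,\lambda^2t)$. Constants in this proof depend only on $k,\cC,B$. In Steps~1 and 2 we assume that $|\omega|\leq1$, so that $|b|\leq B$.

\step{1} We show that $\omega=0$ if $D=\R^2$, and that
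\begin{equation}\label{far}
\int_{\{r\geq\rho\}}\omega(0)^2\leq C\rho^{-1/2}\qquad\text{for }\rho\geq1,\text{ if }D=H .
\end{equation}

We use Nash's argument \cite{nash}. We have
\[
\p_t\omega^2+\na\cdot(b\omega^2)+2|\na\omega|^2=\Delta\omega^2+\frac kr\p_r\omega^2+k\Big(\frac{u_r}r-\frac2{r^2}\Big)\omega^2 .
\]
Let $\eta=\eta_0(r/\rho)$ be a smooth cutoff equal to $0$ for $r\leq\rho/2$ and to $1$ for $r\geq\rho$. Put $Y=\int\eta^2\omega^2$, and note that $Y\leq\int\omega^2\leq\cC$. Multiplying by $\eta^2$ and integrating, we get
\[
\dot Y+\|\na(\eta\omega)\|_2^2\leq C/\rho .
\]
The inequality $\|g\|_2^4\leq C\|g\|_1^2\|\na g\|_2^2$ in $\R^2$ now gives $\dot Y\leq-cY^2+C/\rho$.

If $cY^2>2C/\rho$ at some time, then $\dot Y\leq-C/\rho$ at all earlier times, which contradicts $Y\leq\cC$. This proves \eqref{far}. In the plane we take $\eta=1$ and find $\dot Y\leq-cY^2$, which forces $Y=0$.

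\step{2} Let $D=H$ and $I(t)\coloneqq\|\omega(t)\|_1$. We show that $I$ is nonincreasing, and that if $|\omega(x_0,0)|\geq\frac12$ for some $x_0$, then
\begin{equation}\label{loss}
I(0)\leq I(-1)-c_*,\qquad c_*=c_*(k,\cC,B)>0 .
\end{equation}

By Lemma~\ref{local} we have $|\omega|\leq Cr$, so Lemma~\ref{kato} applies. The choice $\varphi=1$ gives the monotonicity. Lemma~\ref{local} also gives $h=h(k,B)\in(0,\frac12)$ such that $B(x_0,h)\subset H$ and
\[
|\omega|\geq\tfrac14\qquad\text{on }B(x_0,h)\times[-h^2,0].
\]
By \eqref{far}, this ball lies in $\{r\leq\rho_*\}$ for some $\rho_*=\rho_*(k,\cC,B)$.

Let $\Theta(y)=c\int_y^\infty e^{-\xi^2/4-B\xi}\,d\xi$, with $c$ chosen so that $\Theta(0)=1$. For $s=-t\in(0,1]$ put $y=r/\sqrt s$ and $\varphi=1-\Theta(y)$. Then $\p_r\varphi\geq0$ and
\[
\p_t\varphi+B\p_r\varphi+\p_r^2\varphi=\frac{|\Theta'(y)|}s\Big(\frac y2+B\sqrt s-\frac y2-B\Big)\leq0,
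\]
so \eqref{adjoint} holds. We apply Lemma~\ref{kato} on $[-h^2,-\epsilon]$ and let $\epsilon\to0$. Since $\varphi\to1$ in $H$, Fatou's lemma gives
\[
I(0)\leq I(-h^2)-\int|\omega(x,-h^2)|\,\Theta(r/h)\,dx\leq I(-1)-\frac{\pi h^2}4\Theta(\rho_*/h).
\]

\step{3} We prove the claim.

\medskip
By scaling and Step~1 we may assume that $D=H$. Suppose that $\omega\neq0$. As $I$ is nonincreasing and bounded, it has a limit $I_-\in(0,\cC]$ at $-\infty$. In particular $W_j\coloneqq\sup_{t\leq-j}\|\omega(t)\|_\infty$ is positive for each $j$.

Choose $t_j\leq-j$ and $x_j$ with $|\omega(x_j,t_j)|\geq W_j/2$. After a time translation and rescaling with $\lambda=W_j^{-1/2}$, Step~2 applies to the solution on $(-\infty,t_j]$. It gives $I(t_j)\leq I_--c_*$ for every $j$. This is impossible, since $I(t_j)\to I_-$.
\end{proof}

\section{Proof of Theorem~\ref{general}}\label{sec_proof}

The main point is the subcritical bound
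\begin{equation}\label{subcritical}
\|\omega(t)\|_\infty\leq CG(t),\qquad t\in[t_0,T).
\end{equation}

\step{1} We prove \eqref{subcritical} for (R).

\medskip
Let $\Phi=Gr/(r+L)$ and let $\cL$ be the operator of \eqref{vort} with $\sigma=1$. For any function $g$ we have $\cL(rg)=r(\p_t+b\cdot\na-\Delta-\frac nr\p_r)g$. Hence, by \eqref{scales},
\[
\cL\Phi=\frac{r\dot G}{r+L}+\frac{rG(-\dot L-u_r)}{(r+L)^2}+\frac G{(r+L)^2}\Big(n-\frac{2r}{r+L}\Big)
\geq\frac{rG}{2\tau(r+L)}+\frac G{(r+L)^2}.
\]
Since $L^2\geq\tau$, the first term on the right is at least $G/(4L^2)$ for $r\geq L$. The second is at least $G/(4L^2)$ for $r\leq L$. Thus $|S|\leq C\cL\Phi$ by Proposition~\ref{prop_swirl}. Since $|\omega(t_0)|\leq C\min(1,r)$, Lemma~\ref{comparison} gives $|\omega|\leq C\Phi\leq CG$.

\step{2} We prove \eqref{subcritical} for (NS).

\medskip
Suppose that it fails. For large $j$, let $t_j>t_0$ be the first time at which $\|\omega\|_\infty=jG$. Then $t_j\to T$. Put
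\[
\lambda_j=(jG(t_j))^{-1/2}\to0,\qquad L_j=L(t_j),
\]
and choose $x_j=(r_j,z_j)$ with $|\omega(x_j,t_j)|\geq\lambda_j^{-2}/2$. Decompose $b=b^{L_j}+w^{L_j}$ by Lemma~\ref{BS}. Note that $\ell L$ is a constant multiple of $1/G$, and that $1/G\leq L^2$. The monotonicity of our scales, \eqref{BSa} and Proposition~\ref{prop_swirl} therefore give, on $[t_0,t_j]$,
\begin{equation}\label{small}
\lambda_j^2|\omega|\leq1,\qquad
\lambda_j^2\Big(|\na b^{L_j}|+\frac{|b^{L_j}_r|}r\Big)\leq\frac Cj,\qquad
\lambda_j^4|S|\leq\frac C{j^2},\qquad\frac{\lambda_j^2}{L_j^2}\leq\frac1j .
\end{equation}
As $L_j\leq L(t)$ on this interval, Proposition~\ref{prop_circ} holds there with $L_j$ in place of $L(t)$.

Passing to a subsequence, we are in one of two cases:
\begin{itemize}
\item[(i)] $r_j/\lambda_j$ converges, and we set $X_j(t_j)=(0,z_j)$;
\item[(ii)] $r_j/\lambda_j\to\infty$, and we set $X_j(t_j)=x_j$.
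\end{itemize}
Let $X_j$ solve $\dot X_j=b^{L_j}(X_j,t)$ for $t\leq t_j$. With $t=t_j+\lambda_j^2s$ and $x=X_j(t)+\lambda_jy$, define
\[
\omega_j(y,s)=\lambda_j^2\omega(x,t),\qquad b_j(y,s)=\lambda_j\big(b(x,t)-\dot X_j(t)\big).
\]
Splitting the integral in \eqref{BSb} at distance $\rho\lambda_j$ from $x$, and using Proposition~\ref{prop_circ} and \eqref{small}, we get
\begin{equation}\label{drift}
|b_j(y,s)|\leq\frac Cj|y|+C\rho\sup_{B(y,\rho)}|\omega_j(\cdot,s)|+\frac{C\cC}\rho\qquad\text{for every }\rho>0 .
\end{equation}
In particular the $b_j$ are locally uniformly bounded. The same splitting shows that $\lambda_j|w^{L_j}|\leq C$.

In case (i), $X_j$ stays on the axis. So $\omega_j$ solves \eqref{vort} in $H$ with drift $b_j$ and a source tending to $0$, and $b_j$ satisfies the same divergence condition as $b$.

In case (ii), \eqref{small} and Gr\"onwall's inequality show that the radial component of $X_j$ is $r_j(1+o(1))$ for bounded $s$. Hence $\lambda_j/r\to0$ locally uniformly in $(y,s)$, and
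\[
\lambda_j^2\frac{|u_r|}r\leq\frac Cj+\frac{C\lambda_j}r\to0 .
\]
Thus $\na\cdot b_j$, the source, and all coefficients containing $k$ in the equation for $\omega_j$ tend to $0$ locally uniformly.

Let $D=H$ in case (i) and $D=\R^2$ in case (ii). By Lemma~\ref{local} and the interior $W^{2,1}_p$ estimates, a subsequence of $\omega_j$ converges locally uniformly on $\overline D\times(-\infty,0]$ to some $\bar\omega$. The gradients converge locally uniformly in $D\times(-\infty,0]$. We may also assume that $b_j\to\bar b$ weakly-$*$ in $L^\infty_{\rm loc}$. Then $\bar\omega$ is a strong solution of the equation in Proposition~\ref{liouville} with drift $\bar b$, and $|\bar\omega|\leq1$.

Since $\lambda_j/L_j\to0$, Proposition~\ref{prop_circ} gives $\|\bar\omega(s)\|_1\leq\cC$. Passing to the limit in \eqref{drift} and optimizing in $\rho$, we find
\[
\|\bar b(s)\|_\infty\leq C\cC^{1/2}\|\bar\omega(s)\|_\infty^{1/2}\qquad\text{for a.e. }s .
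\]
Proposition~\ref{liouville} now shows that $\bar\omega=0$. But $|\bar\omega(\cdot,0)|\geq\frac12$ at some point, by the choice of $x_j$. This contradiction proves \eqref{subcritical}.

\step{3} We show that $\|u_r/r\|_\infty\leq C/(\tau\Lambda)$ in both cases.

\medskip
We may assume that $\tau\leq\tau_0/2$. Since $\ell^2\|S\|_\infty\leq CG$, the bounds \eqref{subcritical} and \eqref{scaled} give $|\omega|\leq CG\min(1,r/\ell)$. By \eqref{BSa}, \eqref{BSc} and \eqref{vb},
\[
\frac{|u_r|}r\leq\frac C{\ell L}+CG\log\frac{eL}\ell\leq\frac{C\log(e\Lambda)}{\tau\Lambda^2}\leq\frac C{\tau\Lambda}.
\]

\step{4} We conclude.

\medskip
By Step~3 and \eqref{Lambda}, there is a continuous, integrable function $g$ on $[t_0,T)$ with $|u_r|/r\leq g(t)$. Let $A(t)=\exp(2\int_{t_0}^tg)$. Both $A$ and $rA$ are supersolutions of \eqref{swirl}, so Lemma~\ref{comparison} gives
\[
|u_\theta|\leq C\min(1,r).
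\]
Then \eqref{scaled} gives $|\na u_\theta|\leq C/\ell$, and so $|S|\leq C_2/\ell$. This is integrable in time, because $\Lambda\leq C\tau^{-1/384}$.

Finally, let $\Phi(t)$ solve $\dot\Phi=\sigma g\Phi+C_2/\ell$ with $\Phi(t_0)=\|\omega(t_0)\|_\infty$. It is bounded on $[t_0,T)$, and $|\omega|\leq\Phi$ by Lemma~\ref{comparison}. Hence the solution is regular at $T$.

In the case (NS), Lemma~\ref{BS} with $L=1$ gives $\|b\|_\infty\leq C\|r^{k/2}b\|_2+C\|\omega\|_\infty$, which proves the last assertion of the theorem. \qed

\begin{rem}\label{variable}
For (R), the parameters $n$ and $m$ may be smooth functions of time with values in compact subsets of $(3,\infty)$ and $(1,\infty)$. One replaces $n$ by $\inf n$ in the statements of Theorems~\ref{main} and \ref{general} and in the definition of $\kappa$, and $k$ by $\sup k$ in the definition of $L$. Indeed, the proof for (R) does not use Lemma~\ref{kato}, Proposition~\ref{prop_circ} or Proposition~\ref{liouville}. It uses pointwise barrier inequalities, Lemmas~\ref{comparison} and \ref{local}, and Lemma~\ref{BS} at fixed times. None of these differentiates $n$ or $m$, and their constants are uniform on the stated ranges.
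\end{rem}

\begin{thebibliography}{99}

\bibitem{csty} C.-C. Chen, R.~M. Strain, T.-P. Tsai and H.-T. Yau, \emph{Lower bounds on the blow-up rate of the axisymmetric Navier--Stokes equations II}, Comm. Partial Differential Equations 34 (2009), 203--232.

\bibitem{cfz} H. Chen, D. Fang and T. Zhang, \emph{Regularity of 3D axisymmetric Navier--Stokes equations}, Discrete Contin. Dyn. Syst. 37 (2017), 1923--1939.

\bibitem{ctz} H. Chen, T.-P. Tsai and T. Zhang, \emph{Remarks on local regularity of axisymmetric solutions to the 3D Navier--Stokes equations}, arXiv:2201.01766.

\bibitem{gs} Th. Gallay and V. \v Sver\'ak, \emph{Remarks on the Cauchy problem for the axisymmetric Navier--Stokes equations}, Confluentes Math. 7 (2015), 67--92.

\bibitem{giga} Y. Giga, \emph{Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier--Stokes system}, J. Differential Equations 62 (1986), 186--212.

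\bibitem{hou} T.~Y. Hou, \emph{Nearly self-similar blowup of generalized axisymmetric Navier--Stokes equations}, arXiv:2405.10916.

\bibitem{knss} G. Koch, N. Nadirashvili, G. Seregin and V. \v Sver\'ak, \emph{Liouville theorems for the Navier--Stokes equations and applications}, Acta Math. 203 (2009), 83--105.

\bibitem{lad} O.~A. Ladyzhenskaya, \emph{Unique global solvability of the three-dimensional Cauchy problem for the Navier--Stokes equations in the presence of axial symmetry}, Zap. Nauchn. Sem. LOMI 7 (1968), 155--177.

\bibitem{lsu} O.~A. Ladyzhenskaya, V.~A. Solonnikov and N.~N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{llz} X. Li, Y. Liu and P. Zhang, \emph{A quarter-logarithmic circulation criterion for the axisymmetric Navier--Stokes equations}, arXiv:2612.39204.

\bibitem{mt} E. Miller and T.-P. Tsai, \emph{On the regularity of axisymmetric, swirl-free solutions of the Euler equation in four and higher dimensions}, arXiv:2204.13406.

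\bibitem{nash} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{op} W.~S. O\.za\'nski and S. Palasek, \emph{Quantitative control of solutions to the axisymmetric Navier--Stokes equations in terms of the weak $L^3$ norm}, arXiv:2210.10030.

\bibitem{pan} X. Pan, \emph{Regularity of solutions to axisymmetric Navier--Stokes equations with a slightly supercritical condition}, arXiv:1410.6260.

\bibitem{seregin} G. Seregin, \emph{A note on local regularity of axisymmetric solutions to the Navier--Stokes equations}, arXiv:2201.00153.

\bibitem{uy} M.~R. Ukhovskii and V.~I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. 32 (1968), 52--61.

\bibitem{watson} G.~N. Watson, \emph{A treatise on the theory of Bessel functions}, 2nd ed., Cambridge Univ. Press, 1944.

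\bibitem{zhang} Q.~S. Zhang, \emph{On partial type I solutions to the axially symmetric Navier--Stokes equations}, arXiv:2604.07785.

\end{thebibliography}

\end{document}
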